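\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\underline{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\conv}{conv}
\newcounter{para}[section]
\renewcommand{\thepara}{\arabic{section}.\arabic{para}}
\newcommand{\para}[1]{\par\bigskip\refstepcounter{para}\label{#1}%
  \noindent{\bf(\thepara)}\qquad}
\newcommand{\pref}[1]{(\ref{#1})}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1:}\ }
\newcommand{\eop}{\hfill$\Box$\par}
\begin{document}
\title{A Short Computation of $T^1$ for\\
Toric $\Q$-Gorenstein Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
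Let $Y$ be an affine toric $\Q$-Gorenstein variety that is smooth in
codimension two. By a theorem of Altmann, each homogeneous piece of $T^1_Y$
is either zero or the complexified space of Minkowski summands of a face of
the defining polytope. We give a short proof of this theorem and of its
rigidity corollaries, using textbook facts only.

One exact sequence describes $T^1$, for $Y$ and all its toric charts at
once, by additive functions modulo linear ones. In this description, the
class of a Minkowski summand is its support function.
\end{abstract}

\tableofcontents

\section{Introduction}

\para{p11}
The space $T^1_Y$ of first-order deformations of an affine toric variety
$Y=\Spec\C[\sigma^\vee\cap M]$ is graded by the lattice $M$ (see \pref{p21}
for the notation). Altmann computed its homogeneous pieces in \cite{Al1}.
In \cite{Al2} he showed that, in the $\Q$-Gorenstein case, they can be read
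off from a polytope by means of the following notion.

\head{Definition}
For a polytope $F$, let $C(F)$ be the set of translation classes of
polytopes $P$ such that $P+P'=\lambda F$ for some polytope $P'$ and some
$\lambda>0$. It is a cone under Minkowski addition and dilation. The
{\em space of Minkowski summands} $\tilde T^1(F)$ is the real vector space
of formal differences of elements of $C(F)$, divided by the line through
$F$. We put $\tilde T^1(\emptyset)=0$.

\para{p12}
The polytope in question comes from a standard criterion
(cf.\ (1.2) of \cite{Al2}). By the {\em generators} of a cone we always mean
the primitive lattice points on its rays.

\head{Fact}
$Y$ is $\Q$-Gorenstein exactly when all generators of $\sigma$ lie on a
hyperplane $[R^*=g]$, with $R^*\in M$ primitive and $g\geq1$ an integer.
The Gorenstein case is $g=1$.

The generators are then the vertices of $Q:=\sigma\cap[R^*=g]$, and the
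faces of $Q$ are the sets $Q\cap\tau$ for the faces $\tau\leq\sigma$.

\para{p13}
Let $Y$ be $\Q$-Gorenstein and smooth in codimension two. Our purpose is to
give a short proof of the main theorem of \cite{Al2} and of its
consequences, which are (2.7)--(2.9) there:
\begin{itemize}
\item[(1)]
If $R\in M$ satisfies $R\leq1$ on $Q$, then
$T^1_Y(-R)=\tilde T^1(Q\cap[R=1])\otimes\C$. For all other $R$ we have
$T^1_Y(-R)=0$ (Theorem \pref{p26}).
\item[(2)]
$Y$ is rigid if all 2-faces of $Q$ are triangles. An isolated singularity
of dimension at least three can be non-rigid only if it is Gorenstein and
three-dimensional (Corollary \pref{p27}).
\end{itemize}
The whole proof is in \S\ref{s2}. In \S\ref{s3}, which is not needed for
it, we write down the deformations themselves.

\para{p14}
The proof in \cite{Al2} starts from two formulas of \cite{Al1}, which rest
on a free resolution built from the Hilbert basis of $\sigma^\vee\cap M$.
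One formula involves the linear relations in this basis. It is followed by
a reduction to a face, a passage from the Hilbert basis to the rays of
$\sigma^\vee$, and results of Smilansky \cite{Sm}. The other formula
involves a complex indexed by the faces of $\sigma$, and it gives the
vanishing.

Altmann and Sletsj{\o}e \cite{AS} later derived both formulas from Harrison
cohomology and a spectral sequence. Together with the translation into
Minkowski summands in \cite{Al5}, this is the most direct earlier route we
know. Egert and S\"u{\ss} \cite{ES} recently obtained the first formula
from Gr\"obner bases and Schreyer's theorem. Christophersen and Kleppe
\cite{CK} reproved the rigidity criterion by comparing $Y$ with its Cox
construction.

We need neither formula, and we never choose generators or equations for
the ring of $Y$. Instead, we embed the ring of each toric chart into the
Laurent polynomial ring and look at derivations into the quotient. This
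gives the $T^1$ of every chart in a few lines. The result is then used in
both directions. On the smooth charts we know that $T^1=0$, and we learn
that certain additive functions are linear. On $Y$ we determine the additive
functions, and we learn what $T^1$ is.

\para{p15}
Several ingredients are taken from earlier work. The sets $K_a$ below occur
in \cite{Al4}, and quasilinear functions in \cite{AS}. The statement of
Proposition \pref{p22} is a variant of the formulas in \cite{AS} and
\cite{ES}. The latter paper also treats charts, and it exploits the
vanishing of $T^1$ on the charts of rays (Propositions 3.8 and 3.10 there).
Computing $T^1$ by comparison with a ring of fractions is familiar from
curve singularities, cf.\ \cite{Bu}. The walk along monotone paths in
\pref{p23} is that of (2.3) in \cite{Al2}, and the coordinates in
\pref{p25} are those of (2.8) in \cite{Al5}. Lemma \pref{p24} and the
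triangle argument in \pref{p27} are classical \cite{Sh}.

What we add is the proof of \pref{p22} and its application to the
two-dimensional faces of $\sigma$. These two steps replace the machinery
listed in \pref{p14}.

\section{Quasilinear functions and $T^1$}\label{s2}

\para{p21}
Let $M,N$ be dual lattices, and let $\sigma\subseteq N_\R$ be a pointed,
full-dimensional, rational polyhedral cone. For a face $\tau\leq\sigma$ put
\[
S:=\sigma^\vee\cap M,\qquad
A:=\C[S]\ \subseteq\ A_\tau:=\C[\tau^\vee\cap M]\ \subseteq\ B:=\C[M],
\]
and write $Y=\Spec A$ and $U_\tau=\Spec A_\tau$. We call $\tau$ smooth if
$U_\tau$ is smooth. Thus $Y$ is smooth in codimension $k$ if and only if all
faces of dimension at most $k$ are smooth. We will use the following
textbook facts.
\begin{itemize}
\item[(a)]
$T^1_Y=\Ext^1_A(\Omega_A,A)$. This holds for every reduced affine variety
over $\C$, in particular also for $U_\tau$ (\cite{Se}, \S\S1.1, 2.4).
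\item[(b)]
The semigroup $S\cap\tau^\perp$ generates the group $M\cap\tau^\perp$. It
contains an element $w_\tau$ that is positive on all generators of $\sigma$
outside $\tau$, and $A_\tau$ is the localization of $A$ at $x^{w_\tau}$
(\cite{Fu}, \S\S1.2, 1.3).
\item[(c)]
Let a linear form attain its maximum on a polytope at the vertex $a$. Then
every vertex is joined to $a$ by an edge path along which the form increases
strictly until it reaches the maximum, and is constant afterwards. In
particular, edge graphs are connected. (This is the simplex algorithm,
followed by a path inside the optimal face; see \cite{Zi}, \S3.2.)
\end{itemize}

\para{p22}
Fix $R\in M$. For a generator $a$ and a face $\tau$ of $\sigma$ we define
\[
K_a:=\{s\in S\mid\langle a,s\rangle<\langle a,R\rangle\},\qquad
K(\tau):=\bigcup_{a\in\tau}K_a=\{s\in S\mid s-R\notin\tau^\vee\}.
\]
If $r,s\in S$ and $r+s\in K_a$, then $r,s\in K_a$. A function
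$f:K(\tau)\to\C$ is called {\em quasilinear} if
\[
f(r+s)=f(r)+f(s)\qquad\text{for all $r,s\in S$ with $r+s\in K(\tau)$.}
\]
It is called {\em linear} if it is the restriction of an element of
$N_\C=\Hom(M,\C)$.

\head{Proposition}
For every face $\tau\leq\sigma$,
\[
T^1_{U_\tau}(-R)=
\{\text{quasilinear functions on }K(\tau)\}\,\big/\,
\{\text{linear functions}\}.
\]
In particular, if $\tau$ is smooth, then every quasilinear function on
$K(\tau)$ is linear.

\head{Proof}
Since $\Omega_A$ is finitely generated, localizing gives
$\Ext^1_A(\Omega_A,A_\tau)=T^1_{U_\tau}$. In the same way
$\Ext^1_A(\Omega_A,B)=0$, because the torus is smooth. Applying
$\Hom_A(\Omega_A,-)=\Der(A,-)$ to $0\to A_\tau\to B\to B/A_\tau\to0$, we
obtain an exact sequence of $M$-graded modules
\[
\Der(A,B)\longrightarrow\Der(A,B/A_\tau)\longrightarrow
T^1_{U_\tau}\longrightarrow0.
\]
For $s\in S$, the monomial $x^{s-R}$ is non-zero in $B/A_\tau$ exactly when
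$s\in K(\tau)$. Hence the $\C$-linear maps $A\to B/A_\tau$ of degree $-R$
correspond to the functions $f$ on $K(\tau)$, via
\[
D_f(x^s)=f(s)\,x^{s-R}.
\]
The Leibniz rule for $x^rx^s$ is an equation in degree $r+s-R$. It is void
if $r+s\notin K(\tau)$, and otherwise it says $f(r+s)=f(r)+f(s)$. So $D_f$
is a derivation if and only if $f$ is quasilinear. Likewise, the derivations
$A\to B$ of degree $-R$ correspond to the additive functions on all of $S$,
that is, to $N_\C$.
\eop

\para{p23}
From now on, $Y$ is $\Q$-Gorenstein, with $Q$, $R^*$, and $g$ as in
\pref{p12}.

\head{Lemma}
Let $Y$ be smooth in codimension two. If $R\geq2$ at some vertex of $Q$,
then $T^1_Y(-R)=0$.

\head{Proof}
Let $f$ be quasilinear on $K(\sigma)$, and let $a$ be a vertex at which $R$
is maximal. The ray through $a$ is smooth. By \pref{p22}, after subtracting
a linear function we may assume that $f=0$ on $K_a$. We show that $f=0$
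everywhere.

{\em Claim: If $bc$ is an edge of $Q$ with $\langle b,R\rangle\geq2$, and if
$f=0$ on $K_b$, then $f=0$ on $K_c$.}

The face spanned by $b$ and $c$ is smooth. By \pref{p22}, $f$ agrees on
$K_b\cup K_c$ with some $\ell\in N_\C$, and $\ell$ vanishes on $K_b$. Let
$w$ be the element that (b) attaches to the ray through $b$. If $m\in M$
and $\langle b,m\rangle=1$, then $K_b$ contains both $w$ and $m+kw$ for
$k\gg0$, so $\ell(m)=0$. These $m$ generate $M$. Hence $\ell=0$, which
proves the claim.

Now let $c$ be any vertex with $K_c\neq\emptyset$, so that
$\langle c,R\rangle\geq1$. Join $c$ to $a$ by a path as in (c). Since $R$ is
integral on the vertices, $R\geq2$ at every vertex of the path after $c$.
Applying the claim along the path, backwards from $a$, we get $f=0$ on
$K_c$.
\eop

\para{p24}
For the remaining degrees we recall, with proof, how Minkowski summands are
described by their edges. Let $F\subseteq N_\R$ be a non-empty lattice
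polytope. Denote by $V(F)$ the space of those real weights $t=(t_{ab})$ on
the edges of $F$ for which there are points $p_a\in N_\R$, one for each
vertex, with
\[
p_a-p_b=t_{ab}\,(a-b)\qquad\text{for every edge $ab$ of $F$.}\tag{$*$}
\]
The weights determine the points up to a common translation. So
$P_t:=\conv\{p_a\}$ is defined up to translation, and the constant weight
$\one$ gives $F$. The equations $(*)$ have rational coefficients. Hence
$V(F)$ is defined over $\Q$, and their complex solutions give
$V(F)\otimes\C$.

\head{Lemma}
The map $t\mapsto P_t$ is an isomorphism of cones
$\{t\in V(F)\mid t\geq0\}\to C(F)$. Consequently,
$\tilde T^1(F)=V(F)/\R\one$.

\head{Proof}
Write $h_P(r):=\min\langle P,r\rangle$ for the support function of a
polytope $P$. Let $\Sigma_a\subseteq M_\R$ be the cone of linear forms that
are minimal on $F$ at $a$. These cones are full-dimensional and cover
$M_\R$.

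Let $t\geq0$ and $r\in\Sigma_a$. By (c), every vertex is joined to $a$ by a
path along which $r$ does not increase. By $(*)$, $r$ does not increase
along the corresponding points $p_b$ either. Therefore
\[
h_{P_t}(r)=\langle p_a,r\rangle\qquad\text{for }r\in\Sigma_a.\tag{$**$}
\]
This shows that $t\mapsto P_t$ is injective and respects sums and dilations.
Moreover, $P_t+P_{\lambda\one-t}=\lambda F$ for large $\lambda$, so
$P_t\in C(F)$.

Conversely, let $P+P'=\lambda F$, and write $\lambda a=p_a+p_a'$ with
$p_a\in P$ and $p'_a\in P'$. Every $r\in\Sigma_a$ is then minimal on $P$ at
$p_a$, so $P=\conv\{p_a\}$. For an edge $ab$, the vector $p_b-p_a$ is
non-negative on $\Sigma_a$ and vanishes on $\Sigma_a\cap\Sigma_b$, which
spans $(b-a)^\perp$. So it is a non-negative multiple of $b-a$. This proves
surjectivity.

Finally, the non-negative weights span $V(F)$, since $\one\in V(F)$.
\eop

\para{p25}
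{\bf Lemma:}
If $R\leq1$ on $Q$, then $T^1_Y(-R)=\tilde T^1(F)\otimes\C$ for the face
$F:=Q\cap[R=1]$.

\head{Proof}
We have $K_a=S\cap a^\perp$ for the vertices of $F$, and $K_a=\emptyset$ for
the other vertices of $Q$. This settles the case $F=\emptyset$, so let
$F\neq\emptyset$.

A function $f$ on $K(\sigma)$ is quasilinear if and only if it is additive
on each of the semigroups $K_a$, $a\in F$. By (b), this means that it is
given on $K_a$ by some $p_a\in N_\C$, unique modulo $\C a$. As
$\langle a,R\rangle=1$, there is exactly one choice with $p_a\in R^\perp$.

Conversely, points $p_a\in R^\perp\subseteq N_\C$ define a function on
$K(\sigma)$ if and only if $p_a$ and $p_b$ always agree on $K_a\cap K_b$.
It is enough to ask this for edges $ab$, because the $a$ with $s\in K_a$ are
the vertices of the face $F\cap s^\perp$, whose edge graph is connected. For
an edge, (b) turns the condition into
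\[
p_a-p_b\ \in\ (\C a+\C b)\cap R^\perp=\C\,(a-b).
\]
Thus the quasilinear functions are exactly the complex solutions of $(*)$
lying in $R^\perp$. Every solution can be translated into $R^\perp$, since
$R$ is constant on $F$. So $f\mapsto t$ maps onto $V(F)\otimes\C$.

If $f$ is the restriction of $\ell\in N_\C$, then
$p_a=\ell-\langle\ell,R\rangle\,a$, and $t$ is a multiple of $\one$. If,
conversely, $t=\lambda\one$, then $\ell:=p_a-\lambda a$ does not depend on
$a$ and restricts to $f$. Now apply \pref{p22} and \pref{p24}.
\eop

\para{p26}
Together, the lemmas give Altmann's theorem in both of its forms.

\head{Theorem}
Let $Y$ be an affine toric $\Q$-Gorenstein variety, smooth in codimension
two, with polytope $Q\subseteq[R^*=g]$.
\begin{itemize}
\item[(1)]
For every $R\in M$,
\[
T^1_Y(-R)=
\begin{cases}
\tilde T^1(Q\cap[R=1])\otimes\C&\text{if $R\leq1$ on $Q$,}\\
0&\text{otherwise.}
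\end{cases}
\]
\item[(2)]
For each face $\tau\leq\sigma$, the piece of $T^1_Y$ in any lattice degree
belonging to
$-\frac1gR^*+\operatorname{relint}(\sigma^\vee\cap\tau^\perp)$ is
$\tilde T^1(Q\cap\tau)\otimes\C$. All other pieces are zero.
\end{itemize}
The class of a Minkowski summand $P$, translated into $R^\perp$, is
represented by its support function $h_P$, restricted to $K(\sigma)$.

\head{Proof}
Part (1) is \pref{p23} and \pref{p25}. The condition $R\leq1$ on $Q$ says
that $u:=\frac1gR^*-R$ lies in $\sigma^\vee$. In that case $u$ is in the
relative interior of $\sigma^\vee\cap\tau^\perp$ for exactly one face, namely
$\tau=\sigma\cap u^\perp$, and $Q\cap\tau=Q\cap[R=1]$. This gives (2). The
last statement follows from $(**)$, since $K_a\subseteq\Sigma_a$.
\eop

\head{Remark}
In \cite{Al2}, the space $\tilde T^1(F)$ is also written in terms of linear
relations, the equivalence being quoted from \cite{Sm}. This form, too,
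follows from \pref{p25}, where no smoothness was used. Apply that lemma to
the cone over $F\times\{1\}$, inside its linear span, with $R=R^*$. A
quasilinear function is then a choice of values on the generators of the
dual cone that respects the linear relations within each facet. Modulo
linear functions, this is a functional on the space of all relations which
vanishes on those coming from facets. That is the description in (2.5) of
\cite{Al2}.

\para{p27}
{\bf Corollary:}
Let $Y$ be as in the theorem.
\begin{itemize}
\item[(1)]
If all 2-faces of $Q$ are triangles, then $T^1_Y=0$. This applies whenever
$Y$ is smooth in codimension three.
\item[(2)]
If $g=1$, $\dim Y\geq4$, and some 2-face of $Q$ is not a triangle, then
$T^1_Y$ has infinite dimension.
\item[(3)]
If $g\geq2$, then $T^1_Y$ is zero or has infinite dimension.
\item[(4)]
Let $\dim Y=3$, and let $Q$ have $n$ vertices. If $g\geq2$, then $T^1_Y=0$.
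If $g=1$, then $T^1_Y=T^1_Y(-R^*)$ has dimension $n-3$.
\end{itemize}
By (1) and (4), an isolated singularity $Y$ of dimension at least three is
rigid, except possibly when $g=1$ and $\dim Y=3$.

\head{Proof}
By \pref{p24}, points and segments have $\tilde T^1=0$. For an $n$-gon with
cyclically oriented edge vectors $d_i$, the space $V$ is given by
$\sum t_id_i=0$. Hence $\dim\tilde T^1=n-3$.

(1) Let $F$ be a face of $Q$ and $t\in V(F)$. By the case $n=3$, the weight
$t$ is constant on the edges of each 2-face. Two edges at a common vertex
are linked by a chain of 2-faces, because the vertex figure has a connected
edge graph. The edge graph of $F$ is connected as well, so $t$ is constant.

(2) Let $F=Q\cap\tau$ be a proper face, and let $R\leq1$ on $Q$, with
equality on $F$ and possibly elsewhere. The elements $R-kw_\tau$, $k\geq1$,
are distinct and at most $1$ on $Q$, with equality exactly on $F$. So
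$\tilde T^1(F)\otimes\C$ occurs in infinitely many degrees. Apply this to a
non-triangular 2-face and $R=R^*$.

(3) The equality $Q\cap[R=1]=Q$ forces $R=\frac1gR^*$, hence $g=1$. So for
$g\geq2$ any non-zero piece $T^1_Y(-R)$ comes from a proper face, and the
argument of (2) applies to this face and this $R$.

(4) Only the face $Q$ itself can contribute. As just seen, it occurs exactly
for $g=1$ and $R=R^*$.
\eop

\section{Explicit deformations and an example}\label{s3}

\para{p31}
The connecting map in \pref{p22} pulls back the extension
$0\to A\to B\to B/A\to0$ along a derivation. So, with $\eps^2=0$, the
first-order deformation attached to a quasilinear function $f$ on
$K(\sigma)$ is
\[
A_f=\{u+\eps v\in B[\eps]\mid u\in A,\ \ v\bmod A=D_f(u)\}.
\]
For $f=h_P$ as in \pref{p26}, the elements
$y^s:=x^s+\eps\,h_P(s)\,x^{s-R}$, $s\in S$, form a $\C[\eps]$-basis of
$A_f$, and
\[
y^r\,y^s=y^{r+s}+\eps\,\big(h_P(r)+h_P(s)-h_P(r+s)\big)\,y^{r+s-R}.
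\]
The coefficient in brackets vanishes whenever $r+s-R\notin S$.

\para{p32}
This also yields the Kodaira--Spencer map of the toric families of
\cite{Al3}, as stated in (3.2) of \cite{Al2}. (The classification of toric
deformations, which \cite{Al2} imports from \cite{Al3}, is a separate result
and is not reproved here.)

Let $g=1$, write $N=L\oplus\Z$ with $R^*=[0,1]$, and let
$Q=(P_0+\dots+P_m)\times\{1\}$ with lattice polytopes $P_j\subseteq L_\R$.
The ring of the total space is spanned by the monomials
\[
x^c\,z_0^{k_0}\cdots z_m^{k_m}\qquad\big(c\in L^*,\ k_j\geq-h_{P_j}(c)\big).
\]
It is free over $\C[z_0,\dots,z_m]$, and setting all $z_j$ equal to
$x^{R^*}$ turns it into $A$. So it is a deformation of $Y$ with parameters
$z_1-z_0,\dots,z_m-z_0$.

To restrict it to the $i$-th tangent direction, put $z_i=x^{R^*}+\eps$
instead. The monomial above becomes $x^s+\eps\,k_i\,x^{s-R^*}$ with
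$s=[c,\sum_jk_j]$. If $s\in K(\sigma)$, then $s$ lies on the boundary of
$\sigma^\vee$, and this forces $k_j=-h_{P_j}(c)$ for all $j$. Hence the
restricted family maps to $A_f$ with $f=-h_{P_i}$. Being a morphism of
first-order deformations of $A$, this map is an isomorphism.

So the $i$-th basis vector of $\C^m$ goes to
$-[P_i]\in\tilde T^1(Q)\otimes\C$. Since $\sum_j[P_j]=0$, the image of the
Kodaira--Spencer map is the span of $[P_0],\dots,[P_m]$.

\para{p33}
{\bf Example:}
Smoothness in codimension two entered only in the claim of \pref{p23}, and
there it cannot be dropped. Take $Q=[0,2]\times\{1\}$, which gives the
surface $xy=z^2$. The semigroup $S$ is generated by $u=[1,0]$, $v=[-1,2]$,
and $R^*$, with the relation $u+v=2R^*$. For $R=2R^*$ we find
\[
K(\sigma)=(\N u\cup\N v)+\{0,R^*\}.
\]
This set does not contain $2R^*$, and a quasilinear function may take
arbitrary values on $u$, $v$, and $R^*$. Hence $T^1_Y(-2R^*)$ has dimension
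$3-2=1$. It is spanned by the deformation $xy=z^2+\eps$.

\end{document}
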